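\documentclass[reqno,11pt]{article}
\usepackage[margin=1.15in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Two-term spectral asymptotics in linear elasticity\\ without billiard hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-term asymptotic formula for the eigenvalue counting function of isotropic elasticity is known under hypotheses on a branching billiard. We prove it without these hypotheses, for every dimension and every material, in three situations. The first is that of real-analytic manifolds with strictly convex boundary, including all convex Euclidean bodies with analytic boundary. The second is that of hyperbolic manifolds with arbitrary smooth boundary. The third is an explicit class of smooth Euclidean bodies which need not be convex. The case of an arbitrary smooth Euclidean body is not settled.
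\end{abstract}

{\small\tableofcontents}

\section{Statement of the problem and main results}\label{sec:main}

Capoferri, Friedlander, Levitin and Vassiliev \cite{CFLV} computed the second Weyl coefficient of linear elasticity. Their formula describes the eigenvalue counting function provided that an associated billiard has few dead-end and few periodic trajectories. Our purpose is to prove that this is so for large classes of bodies, whatever the material.

Let $(\Omega,g)$ be a smooth compact connected Riemannian manifold of dimension $d\ge2$ with non-empty boundary. Fix Lam\'e coefficients with $\mu>0$ and $d\lambda+2\mu>0$, and put $\alpha:=\mu/(\lambda+2\mu)\in(0,1)$. We consider the operator
\[
(\mathcal L\mathbf u)^i:=-\mu\left(\nabla_l\nabla^l u^i+{\operatorname{Ric}^i}_l\,u^l\right)-(\lambda+\mu)\nabla^i\nabla_l u^l
\]
with either the Dirichlet condition $\mathbf u|_{\partial\Omega}=0$ or the free boundary condition
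\[
\lambda n^i\nabla_l u^l+\mu\left(n^l\nabla_l u^i+n_l\nabla^i u^l\right)=0\quad\text{on }\partial\Omega,
\]
where $\mathbf n$ is the unit normal. For $\aleph\in\{\Dir,\free\}$, let $\mathcal N_\aleph(\Lambda)$ be the number of eigenvalues below $\Lambda$. The expansion in question is
\begin{equation}\label{eq:two}
\mathcal N_\aleph(\Lambda)=\mathsf a\Vol_d(\Omega)\Lambda^{d/2}+\mathsf b_\aleph\Vol_{d-1}(\partial\Omega)\Lambda^{(d-1)/2}+o\left(\Lambda^{(d-1)/2}\right),\qquad\Lambda\to+\infty,
\end{equation}
with
\begin{align*}
\mathsf a&=\frac{(d-1)\mu^{-d/2}+(\lambda+2\mu)^{-d/2}}{(4\pi)^{d/2}\,\Gamma(1+d/2)},\\
\mathsf b_\Dir&=-C\left(\frac{4(d-1)}{\pi}\int_{\sqrt\alpha}^1t^{d-2}\arctan R(t)\,\dr t+\alpha^{\frac{d-1}2}+d-1\right),\\
\mathsf b_\free&=C\left(\frac{4(d-1)}{\pi}\int_{\sqrt\alpha}^1t^{d-2}\arctan\frac{(t^{-2}-2)^2}{4R(t)}\,\dr t+\alpha^{\frac{d-1}2}+d-5+4\gamma_R^{1-d}\right).
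\end{align*}
Here
\[
C:=\frac{\mu^{(1-d)/2}}{2^{d+1}\pi^{(d-1)/2}\,\Gamma\left(\frac{d+1}2\right)},\qquad R(t):=\sqrt{(1-\alpha t^{-2})(t^{-2}-1)},
\]
and $\gamma_R$ is the root in $(0,1)$ of $\gamma^6-8\gamma^4+8(3-2\alpha)\gamma^2+16(\alpha-1)=0$.

An elastic ray that hits the boundary may continue as either a longitudinal or a transverse ray. The resulting branching billiard is described in \S\ref{sec:bill}. The following is the only result from spectral theory that we use.

\begin{fact}[{\cite[Theorem 6.1]{Vas}, \cite[\S1]{CFLV}}]\label{fact:V}
Suppose that the starting points of dead-end trajectories and of absolutely periodic trajectories of the branching billiard form sets of measure zero. Then \eqref{eq:two} holds for both boundary conditions.
\end{fact}

We need two definitions. We call $\partial\Omega$ \emph{strictly convex} if, in an extension of $(\Omega,g)$, every geodesic tangent to $\partial\Omega$ lies outside $\Omega$ in a punctured neighbourhood of the point of tangency. This holds when the second fundamental form is positive definite. It also holds for every convex body in $\RR^d$ with analytic boundary, because a compact analytic hypersurface contains no line segment.

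For $\Omega\subset\RR^d$, we call $y\in\partial\Omega$ \emph{admissible} if at least one of the following holds.
\begin{enumerate}[(i)]
\item Some real polynomial, whose homogeneous part of top degree is not divisible by $x_1^2+\dots+x_d^2$, has a restriction to $\partial\Omega$ that vanishes to infinite order at $y$.
\item The Gauss--Kronecker curvature of $\partial\Omega$ vanishes at $y$.
\item When $\partial\Omega$ is written as a graph, the Taylor series $\varphi(\sigma)$ of the graphing function at $y$ satisfies no algebraic differential equation. That is, the variables $\sigma$, the series $\varphi$ and all its partial derivatives are algebraically independent over $\CC$.
\end{enumerate}
Condition (iii) does not depend on the Cartesian coordinates, since changing them acts birationally on jets.

\begin{thm}\label{thm:main}
Assume one of the following:
\begin{enumerate}[(a)]
\item $\Omega$, $g$ and $\partial\Omega$ are real-analytic, and $\partial\Omega$ is strictly convex;
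\item $g$ has constant negative sectional curvature;
\item $\Omega\subset\RR^d$, and almost every point of $\partial\Omega$ is admissible.
\end{enumerate}
Then \eqref{eq:two} holds for all Lam\'e coefficients and for both boundary conditions.
\end{thm}

Case (b) places no restriction on the smooth boundary. Case (c) includes every smooth body $\{P\le0\}$ for which the top-degree part of the polynomial $P$ is not divisible by $x_1^2+\dots+x_d^2$.

Absolutely periodic trajectories are periodic. Hence Theorem \ref{thm:main} follows from Fact \ref{fact:V} and the next result, which is proved in \S\S\ref{sec:bill}--\ref{sec:end}.

\begin{thm}\label{thm:dyn}
For every $(\Omega,g)$, the starting points of dead-end trajectories have measure zero. In cases (a), (b) and (c), so do the starting points of periodic trajectories.
\end{thm}

\begin{rem}[Earlier work]
For the Laplacian, Ivrii \cite{Iv80} proved the two-term formula under the non-periodicity hypothesis, and conjectured that the hypothesis always holds in $\RR^d$. It is known for ordinary convex analytic billiards \cite{Vas,SV}. The recent preprint \cite{Plane} announces the conjecture for ordinary smooth planar billiards; we have not seen its proofs and do not use it. These results concern rays of a single speed. For elasticity, \cite{CFLV} records the validity of \eqref{eq:two} for the disk and the square.

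In case (a) we start, as in \cite{Vas,SV}, by analytic continuation. The additional difficulty is that some legs of a trajectory may collapse while others stay long. In cases (b) and (c) we degenerate the rays to complex isotropic lines. Such lines were used to study periodic billiard orbits by Glutsyuk \cite{Gl}. Our boundaries need not be analytic, so we perform the degeneration by means of a valuation.

The assertion about dead ends is probably familiar to specialists. The case of a single speed is classical \cite{CFS}, and the relevance of distinct speeds is noted in \cite{Iv18}.
\end{rem}

\begin{rem}[What is not proved]
One would like \eqref{eq:two} for every smooth Euclidean body, and we do not obtain this. For example, Theorem \ref{thm:main} covers neither the round solid torus nor a non-analytic body with a spherical piece of boundary. Admissibility is used at exactly one point, in the proof of Lemma \ref{lem:mirror}.

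For general manifolds, the second part of Theorem \ref{thm:dyn} needs some assumption. On a hemisphere, almost every phase point lies on a periodic trajectory.
\end{rem}

\section{The branching billiard: dead-end and periodic trajectories}\label{sec:bill}

Let $c_S:=\mu^{-1/2}$ and $c_P:=(\lambda+2\mu)^{-1/2}$ be the two \emph{slownesses}, so that $c_S>c_P$. A \emph{trajectory} consists of geodesic \emph{legs}. Each leg has a slowness $c\in\{c_S,c_P\}$ and carries a momentum of norm $c$. Its duration is $c$ times its length. At a point $y\in\partial\Omega$ the tangential momentum $\eta\in T^*_y\partial\Omega$ is preserved, and the trajectory continues inwards with any slowness $c>|\eta|$. The phase space is the union of the two sphere bundles, with Liouville measure.

A trajectory is \emph{dead-end} if it reaches the boundary with $|\eta|\in\{c_S,c_P\}$, or has infinitely many reflections in finite time; compare \cite[\S2]{LV}. The dynamics is reversible, so we consider positive times only.

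Write $z=(y,\eta)\in T^*\partial\Omega$. Consider the open set of $z$ with $|\eta|<c$ whose leg of slowness $c$ ends transversally on $\partial\Omega$. Denote the endpoint by $\Phi_c(z)\in T^*\partial\Omega$ and the duration by $t_c(z)$. The map $\Phi_c$ is smooth and injective. The first variation formula gives
\begin{equation}\label{eq:var}
\Phi_c^*(\eta\,\dr y)-\eta\,\dr y=\dr t_c,
\end{equation}
so $\Phi_c$ is symplectic and preserves measure.

\begin{lem}\label{lem:dead}
The starting points of dead-end trajectories have measure zero.
\end{lem}

\begin{proof}
The legs that end tangentially lie in a smooth image of a $(2d-2)$-dimensional manifold, whereas the phase space has dimension $2d-1$. They therefore fill a null set, and by Fubini's theorem their starting points in $T^*\partial\Omega$ form a null set.

The set of $z$ for which all $\Phi_c^k(z)$ are defined and $\sum_k t_c(\Phi_c^k z)<\infty$ is also null. This follows from Poincar\'e recurrence applied to the sets $\{t_c>1/l\}$, $l\in\mathbb N$. Let $Z\subset T^*\partial\Omega$ be the union, over both values of $c$, of these null sets and the hypersurfaces $|\eta|=c$.

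Suppose that a trajectory has infinitely many reflections in finite time. It then converges to a boundary point. In boundary normal coordinates $(y,r)$ with dual variables $(\eta,\zeta)$, the function $\eta$ is Lipschitz in time and does not jump at reflections. Hence $|\eta|$ has a limit. On each late leg $r$ has a critical point, at which $|\eta|$ equals the slowness of that leg. Since $c_S\ne c_P$, all sufficiently late legs have the same slowness.

Thus a dead-end trajectory either ends its first leg tangentially, or reaches $Z$ after finitely many transversal legs. There are countably many finite sequences of slownesses, and the lemma follows.
\end{proof}

Fix slownesses $c_1,\dots,c_n$. Let $U$ be the open set on which $\Phi:=\Phi_{c_n}\circ\dots\circ\Phi_{c_1}$ is defined, and let $T>0$ be the total duration. By \eqref{eq:var},
\begin{equation}\label{eq:dT}
\dr T=\Phi^*(\eta\,\dr y)-\eta\,\dr y.
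\end{equation}
To prove Theorem \ref{thm:dyn} it remains to verify two statements:
\begin{itemize}
\item[(P1)] the closed geodesics in the interior of $\Omega$ fill a null set of phase points;
\item[(P2)] for every sequence $c_1,\dots,c_n$, the fixed points of $\Phi$ form a null set.
\end{itemize}

\section{Analytic convex boundaries: collapsing legs}\label{sec:convex}

In this section we assume (a). Strict convexity has two immediate consequences. A leg that reaches the boundary from the interior does so transversally. Also, if $z$ tends to a point with $|\eta|=c$, then $t_c(z)\to0$. We extend $\Phi_c$ continuously by the identity to $\{|\eta|=c\}$, and call the corresponding legs \emph{collapsed}.

\subsection{Proof of (P1)}
If (P1) fails, some local Poincar\'e map has a fixed set of positive measure. Being analytic, it is the identity on an open set. The period is locally constant there, by the first variation formula. Thus the geodesic flow at some time $L>0$ is the identity on an open set.

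Let $W$ be the interior of the set of unit covectors whose geodesics avoid $\partial\Omega$ and have period $L$. A limit of such geodesics is a closed geodesic in $\Omega$, which cannot touch $\partial\Omega$. The time-$L$ flow is analytic near it, so $W$ is closed as well as open. As $S^*\Omega$ is connected, $W=S^*\Omega$. This contradicts $\partial\Omega\ne\emptyset$.

\subsection{Proof of (P2)}
Put $f_c:=c^2-|\eta|^2$, and let $X_f$ denote the Hamiltonian vector field of $f$. The second fundamental form $\II$ is non-negative. It vanishes on no open set, since $\partial\Omega$ contains no geodesic segment. Hence $\II(\eta,\eta)>0$ on an open dense subset of $\{f_c=0\}$.

\begin{lem}\label{lem:short}
Near a point where $f_c=0$ and $\II(\eta,\eta)>0$ we have, in local coordinates,
\[
\Phi_c(z)=z-\frac{\sqrt{f_c}}{\II(\eta,\eta)}\,X_{f_c}+O(f_c),\qquad f_c\circ\Phi_c=f_c\left(1+O\big(\sqrt{f_c}\,\big)\right).
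\]
\end{lem}

\begin{proof}
Use the Hamiltonian $\frac12(\zeta^2+|\eta|_r^2)$ in boundary normal coordinates. Then $\dot r=\zeta$ and $\dot\zeta=-\II(\eta,\eta)+O(r)$. The leg starts at $r=0$ with $\zeta=\sqrt{f_c}$. It returns after time $2\sqrt{f_c}/\II(\eta,\eta)+O(f_c)$, with $\zeta=-\sqrt{f_c}+O(f_c)$. Meanwhile $(y,\eta)$ moves with velocity $-\frac12X_{f_c}+O(r)$.
\end{proof}

Suppose that (P2) fails. By analyticity, $\Phi$ is the identity on a component $U_0$ of $U$. By \eqref{eq:dT}, $T$ is constant on $U_0$.

The set $U_0$ is relatively compact in $T^*\partial\Omega$, so $\partial U_0\ne\emptyset$. The legs have bounded lengths, so trajectories extend continuously to $\partial U_0$. For $z\in\partial U_0$, let $J(z)$ be the set of indices of the collapsed legs. It is non-empty, because $z\notin U$. Choose $z_0\in\partial U_0$ for which $J:=J(z_0)$ has the fewest elements. A non-collapsed leg remains non-collapsed nearby, so $J(z)=J$ for all $z\in\partial U_0$ near $z_0$.

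Let $\Psi_k$ be the composition, in order, of those $\Phi_{c_i}$ with $i\le k$ and $i\notin J$. This is an analytic symplectic diffeomorphism near $z_0$. Put
\[
f:=f_{c_{k_0}}\circ\Psi_{k_0},\qquad k_0:=\min J,\qquad\Sigma:=\{f=0\}.
\]
Near $z_0$ the set $\Sigma$ is a smooth hypersurface, $U_0\subset\{f>0\}$, and $\partial U_0\subset\Sigma$. By connectedness, $U_0$ coincides locally with $\{f>0\}$, and $\partial U_0$ with $\Sigma$.

It follows that $\Psi_n$ is the identity on $\Sigma$. For $k\in J$, the map $\Psi_k$ sends $\Sigma$ onto an open part of $\{f_{c_k}=0\}$. Hence $f_{c_k}\circ\Psi_k=h_kf$, with $h_k$ analytic and non-zero. After moving $z_0$ slightly along $\Sigma$, Lemma \ref{lem:short} applies at $\Psi_k(z_0)$ for all $k\in J$.

For $k\in J$ put $\widetilde\Phi_k:=\Psi_k^{-1}\circ\Phi_{c_k}\circ\Psi_k$. Then $\Phi$ is the composition of the maps $\widetilde\Phi_k$, followed by $\Psi_n$. The map $\widetilde\Phi_k$ is defined on the side $h_kf>0$, and it multiplies $f$ by $1+O(\sqrt{|f|})$. The composition is defined for all small $f>0$, so we find successively that every $h_k$ is positive. Since $\Psi_k$ is symplectic, Lemma \ref{lem:short} now gives
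\[
\widetilde\Phi_k(z)=z-\beta_k\sqrt f\,X_f+O(f)
\]
with a smooth function $\beta_k>0$. Also $\Psi_n(z)=z+O(f)$. Therefore
\[
\Phi(z)-z=-\Big(\sum_{k\in J}\beta_k\Big)\sqrt f\,X_f+O(f),
\]
which is non-zero for small $f>0$. This contradiction proves Theorem \ref{thm:dyn} in case (a).

\section{Constant curvature: reduction to an algebraic problem}\label{sec:formal}

From now on we assume (b) or (c), and rescale the metric to have curvature $-\kappa$ with $\kappa\in\{0,1\}$. Statement (P1) is trivial in case (c). In case (b), the linearised Poincar\'e map of a closed geodesic has no eigenvalue of modulus one. Fixed points of Poincar\'e maps are thus isolated, and (P1) follows.

Suppose that (P2) fails. A smooth function vanishes to infinite order at every density point of its zero set. By \eqref{eq:dT}, at a density point $z_0$ of the fixed set of $\Phi$,
\begin{equation}\label{eq:flat}
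\text{the Taylor series of $T$ is a positive constant.}
\end{equation}
Each reflection point depends on $z$ through a submersion. In case (c) we may therefore choose $z_0$ so that all its reflection points are admissible, and so that the curvature vanishes to infinite order at those of type (ii). We shall show that \eqref{eq:flat} is impossible.

\subsection{Lines and mirrors}
Put $m:=d-1$. A dot will denote the standard complex bilinear product. Develop a neighbourhood of the trajectory into $\RR^d$, or into the Klein model of hyperbolic space. Geodesics are then straight lines, and
\begin{equation}\label{eq:metric}
g_x(v,v)=\frac q{\rho^2},\qquad\rho:=1-\kappa\,x\cdot x,\qquad q:=\rho\;v\cdot v+\kappa\,(x\cdot v)^2 .
\end{equation}
The trajectory starting at $z$ near $z_0$ becomes a broken line $x_0,\dots,x_n$, not necessarily closed. Each $x_j$ lies on a fixed germ of a smooth hypersurface, which we call a \emph{mirror}.

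After a rotation, the $j$th leg lies on a line
\[
s\mapsto(s,\,a_j+sb_j),\qquad a_j,b_j\in\RR^m,
\]
with direction $v_j=(1,b_j)$. By transversality, each pair $(a_j,b_j)$ is a coordinate system near $z_0$. For $v=v_j$, the expression $q$ is constant along the line. It is thus a polynomial $q_j=q(a_j,b_j)$.

Let $s_j$ be the first coordinate of $x_j$. The length $\ell_j$ of the $j$th leg satisfies
\begin{equation}\label{eq:len}
\ell_j^2=(s_j-s_{j-1})^2q_j\quad(\kappa=0),\qquad
\sinh^2\ell_j=\frac{(s_j-s_{j-1})^2q_j}{\rho(x_{j-1})\rho(x_j)}\quad(\kappa=1).
\end{equation}
Our plan is to construct an absolute value for which all the $q_j$ are small, while the other factors in \eqref{eq:len} are bounded.

\subsection{The fields}
We replace every function by its Taylor series at $z_0$, regarded as an element of the fraction field $\FF$ of $\CC[[\tau_1,\dots,\tau_{2m}]]$. Let $\mathcal D$ be the $\FF$-span of the derivations $\partial/\partial\tau_i$; their common kernel is $\CC$. The \emph{rank} of a subfield is the dimension of the $\FF$-span of the $\tau$-differentials of its elements.

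Write the $j$th mirror as the graph of a function $\varphi$ of $m$ Cartesian coordinates $\sigma$. Let $K_j\subset\FF$ be generated over $\CC$ by $\sigma$, $\varphi$ and all derivatives of $\varphi$, evaluated at $x_j$. This field has rank $m$. It contains the components of a conormal $\nu=(\nu_0,\nu')$ to the mirror.

Let $x=(s,a+sb)$ be one of the points $x_j$, on one of the adjacent lines, and let $K=K_j$. For $\partial\in\mathcal D$ we have $\nu\cdot\partial x=0$, that is,
\begin{equation}\label{eq:ds}
(\nu\cdot v)\,\partial s=-\nu'\cdot(\partial a+s\,\partial b),\qquad\nu\cdot v\ne0.
\end{equation}
Hence the derivations
\[
D_i:=\frac\partial{\partial b^i}-s\frac\partial{\partial a^i},\qquad i=1,\dots,m,
\]
annihilate $x$, and therefore all of $K$. They rotate the line about $x$.

Call a field $\CC\subset A\subset\FF$ \emph{closed} if it contains the coordinates $a,b$ of one of the lines and is stable under $\partial/\partial a^i$ and $\partial/\partial b^i$. Let $\mathcal D_A$ be the $A$-span of these derivations. By the chain rule, it is the same for all lines whose coordinates lie in $A$.

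Algebraic extensions of a closed field inside $\FF$ are closed. If $A\ni a,b$ is closed, then so is the compositum $AK$, by \eqref{eq:ds}. A closed field containing $a,b,s$ contains $K$, since derivatives with respect to $\sigma$ can be computed within it.

The following lemma says that a mirror is either algebraic over the data already known, or independent of them. It is proved in Appendix \ref{app}.

\begin{lem}\label{lem:dich}
Let $A\ni a,b$ be closed, and let $s$ be transcendental over $A$. Then the coordinates of $x$ are algebraically independent over $\CC$. Moreover, every transcendence basis of $K$ over $\CC(x)$ is algebraically independent over $A(s)$.
\end{lem}

For points of type (iii) we need one more lemma.

\begin{lem}\label{lem:hyper}
Let the $j$th mirror be of type (iii). Suppose that $K_j$ is algebraic over the field generated by $a_1,b_1$ and the $K_l$ with $l<j$. Then, for some $l<j$, the same elements of $\mathcal D$ annihilate $K_l$ and $K_j$.
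\end{lem}

\begin{proof}
Let $\delta$ be the K\"ahler differential of $\FF$ over $\CC$. The formula
\[
\partial(f\delta h)=(\partial f)\delta h+f\delta(\partial h),\qquad\partial=\partial/\partial\tau_i,
\]
makes the space of K\"ahler differentials a module over the ring of differential operators $\FF[\partial/\partial\tau]$.

For the $l$th mirror, write $\varphi_\beta$ for the derivatives of $\varphi$. Let $N_l$ be the $\FF$-span of the contact forms
\[
\theta_\beta:=\delta\varphi_\beta-\sum_i\varphi_{\beta+e_i}\,\delta\sigma_i .
\]
Direct differentiation gives $\partial\theta_\beta=\sum_i(\partial\sigma_i)\theta_{\beta+e_i}$. Thus $N_l$ is a cyclic submodule. Its characteristic variety lies in the linear space $Y_l$ spanned by $\dr\sigma_1,\dots,\dr\sigma_m$. For $l=j$ the forms $\theta_\beta$ are linearly independent, so the characteristic variety equals $Y_j$.

Since $\nu\cdot v\ne0$, the space $\delta K_l$ lies in the span of $N_l$ and the differentials $\delta a,\delta b$ of an adjacent line. By the law of reflection, each line is algebraic over the preceding line and mirror. Induction and our hypothesis give
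\[
N_j\subset\operatorname{span}(\delta a_1,\delta b_1)+\sum_{l<j}N_l.
\]
Contact forms vanish on $\mathcal D$, whereas $\delta a_1,\delta b_1$ restrict to a basis of its dual. Hence $N_j\subset\sum_{l<j}N_l$.

The characteristic variety of a subquotient of a finite direct sum lies in the union of those of the summands; see \cite[Chapter 2]{Bj}. So $Y_j\subset\bigcup_{l<j}Y_l$, and $Y_j=Y_l$ for some $l$.
\end{proof}

\section{Isotropic degeneration: construction of a valuation}\label{sec:val}

All absolute values below are non-archimedean, discrete, and trivial on $\CC$. A bar denotes the residue of an element with $|f|\le1$. A \emph{unit} is an element with $|f|=1$. For vectors we use the maximum norm.

\subsection{Adapted absolute values}
Let $A\ni a,b$ be a closed field with an absolute value. Put
\[
\|\partial\|:=\max(|\partial a|,|\partial b|),\qquad\mathcal V:=\{\partial\in\mathcal D_A:\ \|\partial\|\le1,\ |\partial q|\le|q|\}.
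\]

\begin{defn}
The absolute value is \emph{adapted} to the line $(a,b)$ if:
\begin{enumerate}[(V1)]
\item $|a|\le1$, $|b|\le1$ and $|q|<1$;
\item $|\partial f|\le|f|$ for all $\partial\in\mathcal V$ and $f\in A$;
\item $|\partial f|<1$ whenever $\partial\in\mathcal V$, $\|\partial\|<1$ and $|f|\le1$;
\item $A$ has a transcendence basis over $\CC$ in which all elements but one are units with algebraically independent residues.
\end{enumerate}
\end{defn}

The hypersurface $Q:=\{q=0\}\subset\CC^{2m}$ consists of the isotropic lines. For $\kappa=0$ it is given by $1+b\cdot b=0$; it is irreducible if $d\ge3$ and has two components if $d=2$. For $\kappa=1$ it is the irreducible variety of lines tangent to the projective closure of the quadric $\rho=0$. In that case a generic line in $Q$ has a generic direction, and touches the quadric at a generic point. In all cases, the lines of each component of $Q$ cover a dense subset of $\CC^d$.

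As a quadratic form in $v$, the expression $q$ has determinant $\rho^m$. If $\rho\ne0$ and $q=0$, its gradient at $v=(1,b)$ is non-zero and orthogonal to $v$. One of its last $m$ components is therefore non-zero. This shows that $\dr q\ne0$ generically on $Q$. The same argument in the residue field gives, under (V1),
\begin{equation}\label{eq:Dq}
|s|\le1,\quad|\rho|=1\qquad\Longrightarrow\qquad\max_i|D_iq|=1.
\end{equation}
The order of vanishing along a component of $Q$ defines an adapted absolute value on $\CC(a_1,b_1)$. This is our starting point.

Now consider any adapted absolute value. By (V2), the derivations with $\|\partial\|\le1$ and $\partial q=0$ act on the residue field. Their values on $(\bar a,\bar b)$ span a space of dimension $2m-1$. Hence $(\bar a,\bar b)$ is a generic point of a component of $Q$, and some partial derivative of $q$ is a unit.

Let $u_1,\dots,u_{2m-1}$ be the remaining coordinates among $a,b$. In the coordinates $(q,u)$, the module $\mathcal V$ has the basis
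\begin{equation}\label{eq:basis}
\mathcal E:=q\,\partial/\partial q,\qquad\partial_l:=\partial/\partial u_l .
\end{equation}
Thus, when extending the absolute value, it suffices to check (V2) for this basis and (V3) for $\mathcal E$. By Lemma \ref{lem:ext} in Appendix \ref{app}, adaptedness survives finite extensions.

Call $\partial\in\mathcal D_A$ an \emph{Euler derivation} if $\partial q=q$ and $\|\partial\|<1$.

\begin{lem}\label{lem:euler}
Let the absolute value be adapted.
\begin{enumerate}[(1)]
\item A non-zero element annihilated by an Euler derivation is a unit. This also holds in the completion of $A$.
\item If $K\subset A$, $|s|\le1$ and $|\rho|=1$, then some Euler derivation annihilates $K$.
\item Let $L\subset A$ be a subfield of rank at most $r$. Suppose that it contains $f_1,\dots,f_r$ whose residues are algebraically independent elements of $\CC(\bar a,\bar b)$. Then the absolute value is trivial on $L$.
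\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $f^p=q^{p'}h$, where $p>0$ and $p'$ are integers and $h$ is a unit. By (V3), $\partial f/f$ has residue $p'/p$. So $\partial f=0$ forces $p'=0$. Properties (V2) and (V3) pass to the completion by continuity.

(2) By \eqref{eq:Dq}, take $(q/D_iq)D_i$ for a suitable $i$.

(3) The residue of the matrix $(\partial_lf_i)$ has rank $r$, and $|\mathcal Ef_i|<1$. Hence some $\mathcal E-\sum_lh_l\partial_l$ with $|h_l|<1$ annihilates every $f_i$. This is an Euler derivation. It annihilates $L$, because the $\dr f_i$ span the differentials of $L$. Now apply (1).
\end{proof}

\begin{lem}\label{lem:trans}
Suppose that an absolute value on a closed field $A\supset K(a,b)$ is trivial on $K$ and satisfies (V1). Suppose also that $\bar b$ has transcendence degree at least $m-1$ over $K$. Then $\omega\cdot v$ is a unit for every covector $\omega\in K^d$ with $g_x^{-1}(\omega,\omega)\ne0$. Moreover,
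\begin{equation}\label{eq:dK}
|\partial f|\le\|\partial\|\qquad\text{for all }f\in K,\ \partial\in\mathcal D_A.
\end{equation}
\end{lem}

\begin{proof}
The form $g_x$ is non-degenerate on $\ker\omega$. The isotropic directions in $\ker\omega$ thus form a projective variety of dimension $m-2$ over $K$, which is empty if $m=1$. It cannot contain $\bar v$.

This applies to the real conormal $\nu$. By \eqref{eq:ds} we get $|\partial x|\le\|\partial\|$. The chain rule then gives \eqref{eq:dK}, since the $\sigma$-derivatives of $f$ belong to $K$.
\end{proof}

\subsection{Adjoining a mirror}
We build our field in the following order. Start with $\CC(a_1,b_1)$, adjoin $K_0$ and $K_1$, then the second line, then $K_2$, and so on. After each step the absolute value will be adapted to all lines adjoined so far, and trivial on all the fields $K_l$ adjoined so far. The next two lemmas provide the two kinds of step.

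\begin{lem}\label{lem:mirror}
Let $A$ be the field obtained just before $K=K_j$ is adjoined, and let $(a,b)$ be the last line adjoined. The absolute value has an extension to $AK$ which is adapted to $(a,b)$ and trivial on $K$.
\end{lem}

\begin{proof}
\emph{Case 1: $s$ is transcendental over $A$.} Let $\mathbf t$ be a transcendence basis of $K$ over $\CC(x)$. By Lemma \ref{lem:dich}, we may give $A(s,\mathbf t)$ the Gauss absolute value. For a polynomial in $s,\mathbf t$, this is the largest absolute value of a coefficient. Extend it in any way to the algebraic extension $AK$.

The residue $\bar x$ is a generic point of a generic isotropic line, so its coordinates are algebraically independent. The absolute value is therefore trivial on $\CC(x,\mathbf t)$, and hence on $K$. Each element of $K$ is a root of a polynomial over $\CC(x,\mathbf t)$ with unit discriminant. Thus $AK$ is unramified over $A(s,\mathbf t)$, and the absolute value remains discrete. Properties (V1) and (V4) are clear.

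The field $\CC(\bar x,\bar b)=\CC(\bar a,\bar b,\bar s)$ has transcendence degree $2m$, and $\bar{\mathbf t}$ is algebraically independent over it. So $\bar b$ has transcendence degree $m-1$ over $K$, and \eqref{eq:dK} holds. By the Leibniz rule, the derivations \eqref{eq:basis} satisfy the inequalities of (V2) and (V3) on $A(s,\mathbf t)$. Lemma \ref{lem:ext} extends them to $AK$.

\emph{Case 2: $s$ is algebraic over $A$.} Now $AK=A(s)$, and every extension of the absolute value is adapted. By parts (1) and (2) of Lemma \ref{lem:euler}, it suffices to prove that $|s|\le1$ and $|\rho|=1$.

Let $\kappa=1$. If $|s|>1$, then $x/s\in K^d$ has residue $(1,\bar b)$, which has transcendence degree $m$. If $|s|\le1$ and $|\rho|<1$, then $\bar x$ is the point where the line $(\bar a,\bar b)$ touches the quadric. This point is rational over $\CC(\bar a,\bar b)$ and has transcendence degree $m$. In either event, Lemma \ref{lem:euler}(3) shows that the absolute value is trivial on $K$. This is a contradiction, since $s$ and $\rho\ne0$ belong to $K$.

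Let $\kappa=0$, so that $\rho=1$. Suppose that $|s|>1$. Then $x/s$ has residue $\bar v=(1,\bar b)$, a generic isotropic direction. Its transcendence degree is only $m-1$, and here we use admissibility.

\emph{Type (i).} The top-degree part of the polynomial vanishes at $\bar v$, and so is divisible by $x\cdot x$. For $d=2$ this uses the reality of the polynomial. We have contradicted (i).

\emph{Type (ii).} For $\partial\in\mathcal V$, the vector
\[
\frac{\partial x}s=\frac{\partial s}s\,\frac xs+\partial\Big(\frac xs\Big)
\]
is bounded and tangent to the mirror. For $\partial=\mathcal E$, its residue is a non-zero multiple of $\bar v$, by the proof of Lemma \ref{lem:euler}(1). Together with the residues for $\partial=\partial_l$, it spans the tangent hyperplane $\bar v^\perp$ of the isotropic cone. Hence $\tilde\nu:=\nu/\nu_0$ is defined and has residue $\bar v$.

The field $\CC(\tilde\nu)$ has rank at most $m-1$, since the Gauss--Kronecker curvature has zero Taylor series. By Lemma \ref{lem:euler}(3), the absolute value is trivial on it. But $|\tilde\nu\cdot\tilde\nu|<1$, while $\tilde\nu\cdot\tilde\nu\ne0$ because the mirror is real. This is a contradiction.

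\emph{Type (iii).} Take $l<j$ from Lemma \ref{lem:hyper}. By Lemma \ref{lem:euler}(2), an Euler derivation for a line adjacent to $x_l$ annihilates $K_l$. It then annihilates $K_j\ni s$, which contradicts Lemma \ref{lem:euler}(1).
\end{proof}

\subsection{Reflection with a change of speed}
Let $(a,b)$ and $(a',b')$ be the two lines through $x=x_j$, with slownesses $c$ and $c'$.

\begin{lem}\label{lem:refl}
Suppose that an absolute value on a closed field $A\supset K$ is adapted to $(a,b)$ and trivial on $K$. Then $A(a',b')$ is finite over $A$, and every extension of the absolute value to it is adapted to both lines.
\end{lem}

\begin{proof}
Let $N:=g_x^{-1}\nu\in K^d$, and write $v=p+wN$ with $p$ tangent to the mirror. Conservation of tangential momentum means that
\begin{equation}\label{eq:snell}
v'=h\,(p+w'N),\qquad(w')^2=w^2+\left(\frac{(c')^2}{c^2}-1\right)\frac{g_x(v,v)}{g_x(N,N)} .
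\end{equation}
Here $1/h$ is the first component of $p+w'N$. Since $p\ne0$, we have $A(a',b')=A(w')$. This is a finite extension, so any extension of the absolute value is adapted to $(a,b)$.

The derivations $\sum_i\beta_iD_i$ with $|\beta_i|\le1$ and $\sum_i\beta_iD_iq=0$ belong to $\mathcal V$ and annihilate $K$. Their action on the residue field shows that $\bar b$ has transcendence degree at least $m-1$ over $K$. So Lemma \ref{lem:trans} applies, and $w$ is a unit.

As $|g_x(v,v)|<1$, formula \eqref{eq:snell} gives $\bar w'=\pm\bar w$. The residue of $p+w'N$ is thus $\bar v$, or its image under a $g_x$-orthogonal reflection defined over $K$. By Lemma \ref{lem:trans}, $h$ and $\nu\cdot v'$ are units. Since
\[
a'=a+s(b-b'),\qquad q'=(c'/c)^2h^2q,
\]
the second line satisfies (V1).

The elements $a',b',h$ are obtained from $a$, $b$ and $K$ by ring operations, division by units, and the square root of a unit. These operations preserve the bounds $|f|\le1$ and $|\partial f|\le\|\partial\|$. Hence, by \eqref{eq:dK},
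\[
\max(|\partial a'|,|\partial b'|,|\partial h|)\le\|\partial\|.
\]
Because $\nu\cdot v'$ is a unit, \eqref{eq:dK} also holds for the second line, and the argument can be reversed. We conclude that
\[
\max(|\partial a'|,|\partial b'|)=\|\partial\|,\qquad\left|\frac{\partial q'}{q'}-\frac{\partial q}q\right|\le\|\partial\|.
\]
The two lines therefore define the same norm and the same module $\mathcal V$. This proves (V2) and (V3) for the second line, and (V4) is unchanged.
\end{proof}

Lemma \ref{lem:refl} may also be applied backwards along the trajectory. Thus adaptedness to all earlier lines is retained at each step, and the induction is complete.

\section{Constant curvature: end of the proof}\label{sec:end}

We now have a closed field $A$ containing all the lines and all the $K_j$. Its absolute value is adapted to every line and trivial on every $K_j$. In particular, the right-hand sides in \eqref{eq:len} have absolute value less than one.

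\subsection{The Euclidean case}
Adjoin the lengths $\ell_j$, which are algebraic over $A$. Then $|\ell_j|<1$, so $T=\sum_jc_j\ell_j$ satisfies $|T|<1$. By \eqref{eq:flat}, $T$ is a non-zero constant, so $|T|=1$. This contradiction proves Theorem \ref{thm:dyn} in case (c).

\subsection{The hyperbolic case}
The series $E_j:=\exp(2\ell_j)$ satisfies $(E_j-1)^2=4E_j\sinh^2\ell_j$. We may thus adjoin it to $A$, and then $|E_j-1|<1$. Let $E_S$ and $E_P$ be the products of the $E_j$ over the legs of slowness $c_S$ and $c_P$, respectively. An extra argument is needed because $c_P/c_S$ may be irrational.

In the completion of $A$, define
\[
H:=c_S\log E_S+c_P\log E_P,
\]
using the power series of the logarithm at $1$. Then $|H|<1$, and
\[
\mathcal EH=c_S\frac{\mathcal EE_S}{E_S}+c_P\frac{\mathcal EE_P}{E_P}=2\,\mathcal ET=0
\]
by \eqref{eq:flat}. Lemma \ref{lem:euler}(1) gives $H=0$.

If $E_P=1$, it follows that $E_S=1$. This is impossible, since the constant term of $E_SE_P$ exceeds one. So $e:=E_P-1$ satisfies $0<|e|<1$, and
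\begin{equation}\label{eq:binom}
E_S=(1+e)^{-c_P/c_S}\in\CC((e))
\end{equation}
in the completion. The field $L:=\CC(E_S,E_P)$ therefore has residue field $\CC$.

Adjoin to $L$ finitely many elements of the basis in (V4), including the exceptional one, so that $L$ is algebraic over them. We obtain a field $L'$ of some transcendence degree $r+1$, whose residue field has transcendence degree at least $r$. The transcendence degree of a residue field extension never exceeds that of the field extension. Hence
\[
r\le\operatorname{trdeg}(L'/L)=r+1-\operatorname{trdeg}(L/\CC).
\]
So $L$ has transcendence degree one, and the binomial series \eqref{eq:binom} is algebraic over $\CC(e)$. This forces $c_P/c_S=n_P/n_S$ with positive integers $n_P,n_S$.

Now \eqref{eq:binom} gives $E_S^{n_S}E_P^{n_P}=1$ in $\FF$. The constant term of the left-hand side exceeds one, because the legs have positive lengths. This contradiction settles case (b), and completes the proofs of Theorems \ref{thm:dyn} and \ref{thm:main}.

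\appendix
\section{Two algebraic lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:dich}}
The proof rests on the classical principle that a function which is rational along all lines is rational; compare \cite{HM}. We verify the version that we need.

A polynomial relation $P(x)=0$ would give a non-trivial equation $P(s,a+sb)=0$ for $s$ over $\CC(a,b)$. This proves the first assertion.

The derivations $D_i$ preserve $A(s)$. Let $C_0$ be their common kernel in it. We claim that
\begin{equation}\label{eq:C0}
C_0=\CC(x).
\end{equation}
Granting this, suppose that some elements of $K$ satisfy a polynomial relation over $A(s)$. Choose one with the fewest terms and with one coefficient equal to $1$. Applying the $D_i$ shows that all its coefficients lie in $C_0$. This proves the second assertion.

To prove \eqref{eq:C0}, regard $s$ as an indeterminate. For $i=1,\dots,m$, let $X_i$ act on $A(s)$ by applying $\partial/\partial a^i$ to the coefficients. Put $X_0:=\partial/\partial s-\sum_ib^iX_i$. These $d$ derivations commute with each other and with the $D_i$, so they preserve $C_0$. They annihilate $b$, and they are dual to the coordinates of $x$. Their common kernel in $C_0$ is $\CC$. Also, $b$ is algebraically independent over $C_0$, since $D_ib^l=\delta_i^l$.

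For $f\in C_0$, put
\[
F_k(\xi):=\frac{(\xi\cdot X)^kf}{k!},\qquad F:=\sum_{k\ge0}F_k\in C_0[[\xi_0,\dots,\xi_m]].
\]
The elements $F_k(1,b)=(\partial/\partial s)^kf/k!$ are the Taylor coefficients of a rational function of $s$. For all large $k$ they satisfy a fixed non-trivial linear recurrence
\[
\sum_{l=0}^Mp_l\,F_{k-l}(1,b)=0.
\]
By linear algebra, we may take $p_l\in C_0[b]$. Homogenise $p_l$ to degree $M'+l$, with $M'$ large, and let $p(\xi)\ne0$ be the sum of the resulting forms. The recurrence says that $pF$ is a polynomial. Thus $F\in C_0(\xi)$.

Acting on coefficients, $X_iF=\partial F/\partial\xi_i$. The rational function $G(Y):=F(Y-x)$ is therefore annihilated by the coefficientwise action of every $X_i$. Writing it in lowest terms, with one coefficient of the denominator equal to $1$, we find that $G=P_1/P_2$ with $P_1,P_2\in\CC[Y]$.

Finally, put $\xi=0$ in $P_2(x+\xi)F(\xi)=P_1(x+\xi)$. As $P_2(x)\ne0$, we get $f\in\CC(x)$. This proves \eqref{eq:C0}.\qed

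\subsection{Derivations of algebraic extensions}
The following fact is standard.

\begin{lem}\label{lem:ext}
Let $L\subset L'$ be an algebraic extension of valued fields of residue characteristic zero, with $L$ discretely valued. Let $\partial$ be a derivation of $L'$. If $|\partial f|\le|f|$ on $L$, then the same holds on $L'$. If, in addition, $|\partial f|<1$ for all $f\in L$ with $|f|\le1$, then this also holds on $L'$.
\end{lem}

\begin{proof}
Let $L_1$ be a finite subextension, with uniformiser $\varpi$. The derivation extends continuously to the completion of $L$, with values in the completion of $L'$. It then extends uniquely to the completion of $L_1$, which is a finite separable extension. Equivalence of norms in finite dimension shows that $M:=\sup_{f\in L_1\setminus\{0\}}|\partial f|/|f|$ is finite.

Some power of each $f\in L_1\setminus\{0\}$ is a unit times an element of $L$. It therefore suffices to treat units. For a unit $f$, let $P\in L[Y]$ be a monic lift of the minimal polynomial of $\bar f$. Then $|P(f)|\le|\varpi|$, $|P'(f)|=1$, and
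\[
P'(f)\,\partial f=\partial(P(f))-P^\partial(f),
\]
where $P^\partial$ is obtained by differentiating the coefficients. Hence $M\le\max(1,M|\varpi|)$, so $M\le1$. The same identity gives the second assertion.
\end{proof}

\end{document}
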